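# Mimicking counterfactual outcomes without smoothness: Robins' conjecture and the threshold for rank preservation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuous-time structural nested models rest on Robins' conjecture that the solution of a certain differential equation has the same conditional laws as the counterfactual outcomes. Lok proved this under support and smoothness conditions. We prove it whenever the solution is well defined, for arbitrary covariate processes and outcome distributions. We then treat equations that may have many solutions. Suppose the conditional distribution functions are continuous and treatment of duration $h$ changes them by $O(h)$. Then Robins' discrete-time construction converges, and its limit is the unique rank-preserving solution that mimics. For every $\gamma<1$ this is false with $O(h^\gamma)$ in place of $O(h)$. Finally, we show that the g-estimating equations identify the treatment effect nonparametrically.

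## 1. Introduction

Let $Y$ be a patient's outcome, and let $Y^{(t)}$ be the outcome had treatment been withheld after time $t\in[0,\tau]$. Let $\mathcal F_t$ be the observed history and $F_{t|s}$ the distribution function of $Y^{(t)}$ given $\mathcal F_s$.

In discrete time, one removes the effect of treatment from $Y$ period by period, using quantile–quantile maps. The result *mimics* $Y^{(t)}$: it has the same law given $\mathcal F_t$. Continuity of the distribution functions is all that is needed [12]. In continuous time, Robins [14] replaced this recursion by

$$\dot X_t=D_t(X_t),\qquad X_\tau=Y,\tag{1}$$

where $D_t(y)=\partial_hF_{t+h|t}^{-1}(F_{t|t}(y))|_{h=0+}$. He conjectured that $X_t$ mimics $Y^{(t)}$.

**Previous results.** The best result I know is Lok's theorem [11]. It assumes:

- a scalar outcome, and histories with finitely many jumps;
- a common compact support for all conditional laws, modified at the lower end for survival times;
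- conditional densities bounded above and away from zero;
- continuous, bounded derivatives in $h$ and $y$, which at $h=0$ are Lipschitz in $y$.

These conditions exclude Gaussian outcomes, exponential survival times and effects that are discontinuous in $y$. Lok [11, §10] asks whether the support conditions can be weakened. Estimation theory built on mimicking is in [10], and Yang, Pieper and Cools [19] treat a parametric failure time model. Ryalen, Stensrud and Røysland [15] recently proved a continuous-time g-formula for marked point processes, which is a different problem.

When the filtration is trivial, the mathematical questions below are answered by Ambrosio's superposition principle [1, 2] and by quantile processes [4]. Conditional superposition principles for particles driven by a common noise are in [8]. In our problem new information reweights the particles and does not move them.

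**New results.**

1. Mimicking needs no regularity of the conditional laws. It is equivalent to the integrated form of the definition of $D$ (Theorem 1).
2. With no continuity of $D$ and no assumption of densities, an $O(h)$ bound on the effect of treatment makes the discrete-time construction converge to a unique rank-preserving solution of (1). This is the main result (Theorem 2).
3. The exponent in that bound is optimal. Below it, a structural nested model can have no rank-preserving version, which cannot happen in discrete time (Theorem 3).
4. The g-estimating equations have only the true solution, even in the nonparametric model (Theorem 4).

## 2. Setting and results

The filtration $(\mathcal F_t)$ satisfies the usual conditions, and $\mathcal F_\tau$ is countably generated up to null sets. This covers the history of any càdlàg process. The $\mathbb R^d$-valued variables $Y^{(t)}$ are jointly measurable in $(t,\omega)$, and $\mu_t$ is a progressive version of the law of $Y^{(t)}$ given $\mathcal F_t$. We assume consistency: $Y$ has law $\mu_\tau$ given $\mathcal F_\tau$. The *data* are $\mathcal F_\tau\vee\sigma(Y)$.

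A *field* is a function $D_t(\omega,y)$ that is measurable for the product of the progressive and Borel $\sigma$-fields. Put $\|D\|=E\int_0^\tau\!\int|D_t|\,d\mu_t\,dt$.

**Definition.** A field $D$ with $\|D\|<\infty$ is a *shift function* if, for $s<t$ and $\varphi\in C_b^1$,

$$E[\varphi(Y^{(t)})-\varphi(Y^{(s)})\mid\mathcal F_s]=E\Big[\int_s^t(\nabla\varphi\cdot D_r)(Y^{(r)})\,dr\,\Big|\,\mathcal F_s\Big].\tag{2}$$

Lemma 1 shows that this is Robins' definition in integrated form. It says nothing about the joint law of different counterfactuals.

A *solution* of (1) has absolutely continuous paths that satisfy (1) for almost every $t$. It may be *randomized*, that is, defined on an extension of the probability space. It *mimics* if $X_t$ has law $\mu_t$ given $\mathcal F_t$ for every $t$.

**Theorem 1.** *Let $D$ be a field with $\|D\|<\infty$.*

*(a) $D$ is a shift function if and only if (1) has a possibly randomized solution that mimics.*

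*(b) Suppose $D$ is a shift function and, almost surely, (1) has at most one solution path with $X_t\in\operatorname{supp}\mu_t$ for almost every $t$. Then this path exists, is a function of the data, and mimics.*

*(c) Let $d=1$ and let the shift function be continuous in $y$. Put $m_t=\sup_y|D_t(y)|/(1+|y|)$, and let $k_t\le\infty$ be the Lipschitz constant of $F_{t|t}$. If $\int_0^\tau m_t(1+k_t)\,dt<\infty$ almost surely, with $0\cdot\infty=0$, then (1) almost surely has exactly one solution.*

Now let $d=1$. Write $F_t=F_{t|t}$ and $Q_{t|s}=F_{t|s}^{-1}$. The *continuity condition* **(C)** is that one of the following holds.

- *Ordinary outcome.* $F_{t|s}$ is almost surely continuous whenever $s\le t$ and $s<\tau$. Put $\zeta=\infty$.
- *Survival outcome.* $Y>0$ is a stopping time, $Y^{(t)}=Y$ on $\{Y\le t\}$, and $Y^{(t)}>t$ on $\{Y>t\}$. Also $F_{t|s}$ is almost surely continuous on $\{Y>s\}$ whenever $s\le t$ and $s<\tau$. Put $\zeta=Y$.

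The next two conditions say that a short treatment has a small effect, on the probability scale and on the quantile scale respectively. For all $s<t$,

$$E\sup_y|F_{t|s}(y)-F_{s|s}(y)|\le C(t-s),\tag{K}$$

$$E\int_0^1|Q_{t|s}(u)-Q_{s|s}(u)|^2\,du\le C(t-s)^2.\tag{Q}$$

Lok's hypotheses imply (C), (K) and (Q). They also make $D$ Lipschitz, so her setting falls under Theorem 1(b).

For a partition $\pi=\{0=t_0<\dots<t_n=\tau\}$, the discrete-time construction is

$$X^\pi_\tau=Y,\qquad X^\pi_{t_i}=Q_{t_i|t_i}\big(F_{t_{i+1}|t_i}(X^\pi_{t_{i+1}})\big).$$

Under (C), backward induction shows that $X^\pi$ mimics at the grid points, and that $X^\pi_{t_i}=Y$ on $\{\zeta\le t_i\}$.

Call a process $X$ *rank preserving* if for all $s<t$ we have $X_s=\xi_{s,t}(X_t)$ almost surely, where $\xi_{s,t}$ is a nondecreasing $\mathcal F_t$-measurable random function. Such a process is a function of the data.

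**Theorem 2.** *Assume (C) and (K), and that a shift function exists. Condition (Q) suffices for its existence. Then (1) has exactly one rank-preserving solution $X$ that mimics. For every $t$, $X^\pi_t\to X_t$ in probability as the mesh of $\pi\ni t$ tends to zero.*

**Theorem 3.** *For every $\gamma\in(\frac12,1)$ there is a model with a Brownian filtration, a bounded ordinary outcome with conditional densities, and a shift function, such that*

$$E\sup_y|F_{t|s}(y)-F_{s|s}(y)|\le C(t-s)^\gamma,\tag{3}$$

*but no rank-preserving solution of (1) mimics. Moreover, $X_0^\pi$ does not converge in probability along any sequence of partitions with mesh tending to zero.*

When (1) has several solutions, Theorem 2 selects one by using the conditional laws, and I do not claim that $D$ alone selects it. Theorem 3 concerns rank-preserving solutions only. Randomized mimicking solutions still exist, by Theorem 1.

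For the last result, let $A_t\in\{0,1\}$ be the adapted càdlàg treatment indicator, and let the adapted counting process $N$ count treatment decisions. Every jump of $N$ is a jump of $A$, and every upward jump of $A$ is a jump of $N$. Treatment may also end for other reasons, such as death. Assume that $N$ has a bounded intensity $\lambda$ and that the following hold.

- *No unmeasured confounding*, as in [10]. The process $Y^{(\cdot)}$ is càdlàg and never jumps together with $N$. The intensity of $N$ in the filtration $\mathcal F_t\vee\sigma(Y^{(s)}:s\le t)$ is still $\lambda$.
- *Positivity.* $\lambda_t>0$ almost everywhere on $\{A_t=1\}$.
- There is a shift function $D$ that vanishes when $A_t=0$.

**Theorem 4.** *Let $\tilde D$ be any field that vanishes when $A_t=0$. Let $\tilde X$ be a possibly randomized solution of (1) for $\tilde D$, with $E\int_0^\tau|\tilde D_t(\tilde X_t)|\,dt<\infty$. Then*

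$$E\int_0^\tau h_t(\tilde X_t)\,(dN_t-\lambda_t\,dt)=0\quad\text{for all bounded predictable fields }h\tag{4}$$

*if and only if $\tilde X$ mimics. In that case, for $d=1$, $\|\tilde D-D\|=0$.*

**Tools.** Besides standard stochastic calculus [13], we use two published results.

*Superposition principle* [1, §3]. Let $(m_t)$ be a weakly continuous curve of probability measures on $\mathbb R^k$ solving $\partial_tm+\operatorname{div}(vm)=0$, with $\iint|v_t|\,dm_t\,dt<\infty$. Then some probability measure on absolutely continuous integral curves of $v$ has time marginals $m_t$.

*Stable compactness* [6]. A tight sequence of random elements $\Xi_n$ of a Polish space, defined on extensions of $\Omega$, has a subsequence with a stable limit $\Xi$ on an extension. This means that $Ef(\omega,\Xi_n)\to Ef(\omega,\Xi)$ for every measurable $f$ that is continuous in its second argument and dominated by an integrable function of $\omega$.

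## 3. The shift function

A *simple field* is a finite sum of terms $1_B1_{(s,t]}(r)g_0(y)$ with $B\in\mathcal F_s$ and $g_0\in C_c^\infty$. Simple fields are dense in $L^1$ and $L^2$ of the measure $P(d\omega)\,dt\,\mu_t(dy)$, even if the times are restricted to dyadic multiples of $\tau$.

**Lemma 1.** *Let $d=1$.*

*(a) Any two shift functions satisfy $\|D-D'\|=0$.*

*(b) Under (Q) a shift function exists. If in addition a field $D$ satisfies Robins' formula $\partial_hQ_{t+h|t}(u)|_{h=0+}=D_t(Q_{t|t}(u))$ almost everywhere, then it is the shift function.*

*(c) If $D$ is a shift function and (K) holds, then $D_t(y)\mu_t(dy)=b_t(y)\,dy$ for almost every $(t,\omega)$. Here $|b_t|\le\beta_t$ for a progressive process $\beta$ with $E\int_0^\tau\beta_t\,dt<\infty$.*

*Proof.* Define a linear functional on simple fields by

$$\Lambda(1_B1_{(s,t]}\varphi')=E[1_B(\varphi(Y^{(t)})-\varphi(Y^{(s)}))].$$

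By bounded approximation of test functions, (2) is equivalent to $\Lambda(g)=E\iint gD\,d\mu_t\,dt$ for all simple $g$. This gives (a).

For (b) we adapt the duality argument of [2, §8.3]. Consider a time interval on which $g=\varphi'(\omega,\cdot)$ does not depend on time, and put $e(r)=E\varphi(Y^{(r)})$. Taylor's formula and (Q) give

$$e(r+h)-e(r)=E\int_0^1\varphi'(Q_{r|r})\,(Q_{r+h|r}-Q_{r|r})\,du+O(h^2).$$

So $e$ is Lipschitz and $e'(r)^2\le C\,E\varphi'(Y^{(r)})^2$. Hence $\Lambda$ is bounded in $L^2$, and the Riesz theorem yields $D$. The difference quotients of the quantiles are bounded in $L^2$. If they converge pointwise, we may therefore pass to the limit in the display, which proves the second claim.

For (c), integration by parts and (K) give $\Lambda(g)\le C\tau$ for every simple $g$ with $\int|g_t|\,dy\le1$ for all $(t,\omega)$. Choose $g^1=0,g^2,\dots$ in $C_c^\infty$ forming a uniformly dense subset of $\{g\in C_c:\int|g|\le1\}$. Put $\beta_t=\sup_k\int g^kD_t\,d\mu_t$. Approximate a maximizing index among $k\le n$ by adapted step processes, and let $n\to\infty$. This gives $E\int\beta_t\,dt\le C\tau$. Where $\beta_t<\infty$, the measure $D_t\mu_t$ has a density bounded by $\beta_t$. ∎

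## 4. Proof of Theorem 1

**(a)** If a solution mimics, the chain rule gives (2). Conversely, assume (2) and put $t_i=i2^{-n}\tau$. Choose real random variables $Z_i$ that generate $\mathcal F_{t_i}$ up to null sets. By (2), on $[t_i,t_{i+1}]$ the laws of $(Z_i,Y^{(t)})$ solve the continuity equation with velocity $(0,\bar D)$, where

$$\bar D_t(Z_i,Y^{(t)})=E[D_t(Y^{(t)})\mid Z_i,Y^{(t)}].$$

Let $\eta_i$ be the measure on paths given by the superposition principle.

Construct $X^n$ backward from $X^n_\tau=Y$. Given the data and the path after $t_{i+1}$, draw the path on $[t_i,t_{i+1}]$ from $\eta_i$ conditioned to end at $(Z_i,X^n_{t_{i+1}})$. By backward induction, this endpoint has the law of $(Z_i,Y^{(t_{i+1})})$. Hence $(Z_i,X^n_t)$ has the law of $(Z_i,Y^{(t)})$ throughout the interval.

Under $dt\otimes P$, the velocity $\dot X^n$ is distributed as a conditional expectation of the fixed integrable function $D_t(Y^{(t)})$. The velocities are thus uniformly integrable, and $(X^n)$ is tight in $C([0,\tau];\mathbb R^d)$. Let $X$ be a stable limit point. Then $X_\tau=Y$, and $X$ mimics at dyadic times. Taking limits from the right and using (2), it mimics at all times.

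Let $c$ be a simple field with dyadic times. For large $n$, its restriction to $(t_i,t_{i+1}]$ is a function of $(Z_i,y)$. Jensen's inequality gives $E\int|\dot X^n_t-c_t(X^n_t)|\,dt\le\|D-c\|$. In the limit,

$$E\Big[1\wedge\sup_t\Big|X_t-X_0-\int_0^tc_r(X_r)\,dr\Big|\Big]\le\|D-c\|.$$

Since $X$ mimics, $E\int|D_r-c_r|(X_r)\,dr=\|D-c\|$. Letting $\|D-c\|\to0$ shows that $X$ solves (1).

**(b)** The conditional law of this $X$ given the data is concentrated on solution paths with $X_t\in\operatorname{supp}\mu_t$ for almost every $t$. It is therefore a point mass.

**(c)** Let $X$ be as in (a). Fix $s$ and $x$ with $P(Y^{(s)}=x)=0$. By Carathéodory's theory, there are minimal and maximal forward solutions $z^-\le z^+$ of $\dot z=D_t(z)$ with $z_s=x$. They are adapted and exist up to time $\tau$.

Let $z$ be either one. Let $\rho$ be the time at which $\int_s^tm_r(1+k_r)\,dr$ reaches a constant $K$, or $\tau$ if it never does. On $[s,\rho]$, $z$ is bounded by a constant. Let $\psi_\varepsilon(u)$ be $u/\varepsilon$ truncated to $[-1,1]$. Since $P(|X_t-z_t|<\varepsilon\mid\mathcal F_t)\le2\varepsilon k_t$, the expected total variation of $\psi_\varepsilon(X-z)$ on $[s,\rho]$ is at most

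$$2E\int_s^\rho k_t\sup_{|y-z_t|\le\varepsilon}|D_t(y)-D_t(z_t)|\,dt.$$

This tends to zero with $\varepsilon$ by dominated convergence. Letting $K\to\infty$, we see that $\operatorname{sign}(X-z)$ is constant on $[s,\tau]$. As $X_s\ne x$, it follows that $Y\notin[z^-_\tau,z^+_\tau]$ almost surely.

This holds simultaneously for all rational $s$ and, for each $s$, a countable dense set of $x$. Two distinct solutions ending at $Y$ would enclose one such point $(s,x)$. A forward solution from that point must meet one of them, and can then follow it to $Y$. This would give $Y\in[z^-_\tau,z^+_\tau]$, a contradiction. ∎

## 5. Rank paths and the proof of Theorem 2

In this section we assume (C), that $D$ is a shift function, and that $D_t\mu_t=b_t\,dy$. The bound $\beta$ enters only through Proposition 4.

We study the martingales $P(X_s\le x\mid\mathcal F_t)$. They satisfy a closed identity, for which we prove pathwise uniqueness. Convergence then follows by the method of Yamada–Watanabe [18] and Gyöngy–Krylov [5].

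### 5.1. Rank paths

Each $Y^{(t)}$ has a continuous unconditional law. Together with (2), this makes $t\mapsto F_t(y)$ right-continuous in $L^1$. Apply (2) with countably many test functions and times, and integrate by parts. For almost every $y$ we obtain that

$$F_t(y)+\int_0^tb_r(y)\,dr\quad\text{is a martingale.}\tag{5}$$

We use càdlàg versions. For almost every $(t,\omega)$ we also have

$$\kappa_t(\eta):=\sup_u\int1\{|F_t(y)-u|\le\eta\}\,|b_t(y)|\,dy\longrightarrow0\quad\text{as }\eta\downarrow0.\tag{6}$$

Indeed, for $t<\zeta$ this is the integral of $|D_t|$ over a set of $\mu_t$-measure at most $2\eta$. For $t\ge\zeta$, the measure $D_t\mu_t$ is both atomic and absolutely continuous, so it vanishes.

Let $(\mathcal G_t)$ be a filtration on an extension of $\Omega$. Assume that it satisfies the usual conditions, contains $(\mathcal F_t)$, and keeps every $\mathcal F$-martingale a martingale.

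**Definition.** A *rank path* on $[s,\tau]$ is a càdlàg $[0,1]$-valued $\mathcal G$-martingale $U$ such that $U_t\in\{0,1\}$ on $\{\zeta\le t\}$ and, for almost every $y$,

$$U_t\wedge F_t(y)+\int_s^t1\{F_r(y)<U_r\}\,b_r(y)\,dr\quad\text{is a }\mathcal G\text{-martingale.}\tag{7}$$

In words, the lowest $U_t$-fraction of $\mu_t$ satisfies (2) by itself.

For $g\in C_c(\mathbb R)$ put

$$\Phi_t(u)=\int g(y)\,(u\wedge F_t(y))\,dy,\qquad\Psi_t(u)=\int g(y)\,1\{F_t(y)<u\}\,b_t(y)\,dy.$$

As with (5), condition (7) holds if and only if $\Phi_t(U_t)+\int_s^t\Psi_r(U_r)\,dr$ is a martingale for every $g$. By (6), $\Psi_t$ is continuous in $u$. It is dominated by the integrable process $\|g\|_\infty\int|b_t|\,dy$.

### 5.2. Limits of the discrete construction

Fix $s<\tau$ and $x\in\mathbb R$. For $\pi\ni s$ and $t\ge s$, put $U^\pi_t=P(X^\pi_s\le x\mid\mathcal F_t)$. Write $|\pi|$ for the mesh.

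**Lemma 2.** *There are numbers $\delta(\pi)$, tending to zero with $|\pi|$, such that for grid points $s\le p\le q$,*

$$E\Big|E\Big[\Phi_q(U^\pi_q)-\Phi_p(U^\pi_p)+\int_p^q\Psi_r(U^\pi_r)\,dr\,\Big|\,\mathcal F_p\Big]\Big|\le\delta(\pi).\tag{8}$$

*If (5) holds at $y=x$, then also*

$$E|U^\pi_q-F_q(x)|\le E\int_s^q|b_r(x)|\,dr.\tag{9}$$

*Proof.* Write $U=U^\pi$. For $t_i\ge s$, the event $\{X^\pi_s\le x\}$ says that $X^\pi_{t_{i+1}}$ lies in a lower half-line determined by $\mathcal F_{t_i}$. Compute the probability of $\{X^\pi_s\le x,\ X^\pi_{t_{i+1}}\le y\}$ first given $\mathcal F_{t_{i+1}}$ and then given $\mathcal F_{t_i}$. For $y$ satisfying (5), this gives

$$E[U_{t_{i+1}}\wedge F_{t_{i+1}}(y)\mid\mathcal F_{t_i}]=U_{t_i}\wedge F_{t_{i+1}|t_i}(y)=U_{t_i}\wedge(F_{t_i}(y)-a_i(y)),\tag{10}$$

where $a_i(y)=E[\int_{t_i}^{t_{i+1}}b_r(y)\,dr\mid\mathcal F_{t_i}]$. Since $|u-v|=u+v-2(u\wedge v)$ and $U_s=F_s(x)$, induction gives (9).

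The right side of (10) equals $U_{t_i}\wedge F_{t_i}(y)-\theta_i(y)a_i(y)$, where

$$\theta_i(y)=\int_0^11\{F_{t_i}(y)-va_i(y)<U_{t_i}\}\,dv.$$

Let $i=i(r)$ be the index with $t_i\le r<t_{i+1}$. Since $\theta_i$ is $\mathcal F_{t_i}$-measurable, (8) holds with

$$\delta(\pi)=E\int_s^\tau\!\!\int|g(y)|\,\big|\theta_i(y)-1\{F_r(y)<U_r\}\big|\,|b_r(y)|\,dy\,dr.$$

The integrand vanishes unless $|F_r(y)-U_r|\le e_r(y)$, where

$$e_r(y)=|F_r(y)-F_{t_i}(y)|+|a_i(y)|+|U_r-U_{t_i}|.$$

Each of the three terms tends to zero in $(dy\,dr\,dP)$-measure on the support of $g$. The first does so because $F(y)$ is càdlàg. For the other two,

$$E\iint|a_i(y)|\,dy\,dr\le|\pi|\,\|D\|,\qquad E\int|U_r-U_{t_i}|^2\,dr\le|\pi|.$$

Hence $\limsup\delta(\pi)\le\|g\|_\infty E\int\kappa_r(\eta)\,dr$ for every $\eta>0$. Now use (6). ∎

**Lemma 3.** *Suppose (5) holds at $y=x$. Let $\pi_n,\pi_n'\ni s$ have mesh tending to zero. Along a subsequence, $(U^{\pi_n}_\tau,U^{\pi'_n}_\tau)$ converges in law to $(U_\tau,U'_\tau)$, where $U,U'$ are rank paths in a common filtration and $U_s=U'_s=F_s(x)$.*

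*Proof.* Let $I=(\mathbb Q\cap[s,\tau])\cup\{s,\tau\}$. For $q\in I$ put $\Xi^n_q=(U^{\pi_n}_{\lceil q\rceil},U^{\pi_n'}_{\lceil q\rceil})$, where each coordinate rounds $q$ up to its own grid. Pass to a stable limit $(\Xi_q)_{q\in I}$ in the compact space $([0,1]^2)^I$. Put $\mathcal H_q=\mathcal F_q\vee\sigma(\Xi_p:p\le q)$.

Let $q<q'<q''$ lie in $I$. For large $n$, the variables $\Xi^n_p$ with $p\le q$ are $\mathcal F_{q'}$-measurable. Test against continuous functions of finitely many of them, multiplied by indicators of events in $\mathcal F_q$. In the limit, the increments over $[q',q'']$ of $\Xi$ and of every $\mathcal F$-martingale have mean zero given $\mathcal H_q$.

Each coordinate of $\Xi$ is a bounded martingale in its own filtration, so it has one-sided limits. For $t<\tau$ put $(U_t,U'_t)=\Xi_{t+}$ and let $\mathcal G_t$ be the completion of $\bigcap_{q>t}\mathcal H_q$. At time $\tau$ use $\Xi_\tau$ and $\mathcal H_\tau$. Then $U$, $U'$ and all $\mathcal F$-martingales are $\mathcal G$-martingales. The property of taking values in $\{0,1\}$ after $\zeta$ passes to the limit. So does (9), and letting $q\downarrow s$ gives the initial values.

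It remains to pass to the limit in (8) between $\lceil q'\rceil$ and $\lceil q''\rceil$, against the same test variables. The terms with $\Phi$ converge, by right-continuity of $F_t(y)$ in $L^1$.

For the integral, take a finite partition contained in $I$ with mesh $\eta$, and let $r^*$ be $r$ rounded up to it. Orthogonality of martingale increments gives

$$E\int|U^{\pi_n}_r-U^{\pi_n}_{\lceil r^*\rceil}|^2\,dr\le\eta+|\pi_n|.$$

The analogous bound $\eta$ holds in the limit. Since $\Psi_r$ is continuous and dominated, we may replace the argument of $\Psi_r$ by the relevant coordinate of $\Xi^n_{r^*}$. The error vanishes as $n\to\infty$ and then $\eta\to0$, and the modified integral converges by stability. Finally, take limits from the right in $q'$ and $q''$, keeping $q''=\tau$ for the terminal time. This gives (7) for $U$, and likewise for $U'$. ∎

### 5.3. Pathwise uniqueness

For a bounded semimartingale $Z$, let $Z^{\rm p}$ be its predictable part of finite variation. If $Z^{\rm p}$ is absolutely continuous, call its density $\operatorname{drift}Z$. We use the following *contact rule*:

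$$Z\le\tilde Z\quad\Longrightarrow\quad dZ^{\rm p}\le d\tilde Z^{\rm p}\ \text{ on }\{Z_-=\tilde Z_-\}.\tag{11}$$

To prove it, apply the Tanaka–Meyer formula to $\tilde Z-Z=(\tilde Z-Z)^+$. This shows that $\int1\{Z_-=\tilde Z_-\}\,d(\tilde Z-Z)$ is nondecreasing, so its compensator is nondecreasing too. When both drifts exist, left limits may be replaced by values.

**Proposition 4.** *Under (K), two rank paths in the same filtration with $U_s=U'_s$ coincide.*

*Proof.* Put $S=|U-U'|$, $\underline U=U\wedge U'$ and $\overline U=U\vee U'$. The process $S$ is a submartingale with $S_s=0$. It suffices to show that it is a martingale. The idea is that if the paths separated, the mass between them would grow out of a single point and would form an atom of $\mu_t$.

By (6) and Fubini's theorem, for almost every $y$ we have $b_t(y)=0$ almost everywhere on $\{F_t(y)\in\{U_t,U'_t\}\}$. Fix a countable dense set $\mathcal Y$ of such points, for which (5) holds and (7) holds for both paths. For $y\in\mathcal Y$, write $V=F(y)$ and $b=b(y)$. Then

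$$\operatorname{drift}(V-U)^+=-b\,1\{V>U\},\qquad\operatorname{drift}(U-V)^+=b\,1\{V<U\},\tag{12}$$

and the same holds for $U'$.

*Step 1: $S$ has a drift $\ell\ge0$.* Fix $q<t$ and $\varepsilon>0$. On $\{q<\zeta\}$, continuity of $F_q$ lets us choose $\mathcal G_q$-measurable $y,y'\in\mathcal Y$ with $F_q(y)$ and $F_q(y')$ within $\varepsilon$ of $U_q$ and $U'_q$. We have

$$S\le|U-F(y)|+|F(y)-F(y')|+|F(y')-U'|.$$

By (5), (12) and monotonicity in $y$, the right side has drift at most $4\beta$ after time $q$. On $\{\zeta\le q\}$, both paths are constant after $q$. Letting $\varepsilon\to0$ gives

$$E[S_t\mid\mathcal G_q]\le S_q+4E\Big[\int_q^t\beta_r\,dr\,\Big|\,\mathcal G_q\Big].$$

Thus $0\le dS^{\rm p}\le4\beta\,dt$.

*Step 2: $\ell$ is carried by the set where the paths meet.* Split $S=T+T'$ into the parts below and above the level $V=F(y)$:

$$T=T(y)=|(V-U)^+-(V-U')^+|,\qquad T'=|(U-V)^+-(U'-V)^+|.$$

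By (12) and the Tanaka–Meyer formula, each of $T^{\rm p}$ and $T'^{\rm p}$ is an absolutely continuous process plus a nondecreasing one. Their sum is absolutely continuous, so both are.

Put $G=(V-U)^+$ and $G'=(V-U')^+$. Then $G-G'\le T\le G+G'$. On $\{V\le U'\}$ both inequalities are equalities and $\operatorname{drift}G'=0$. By (11), $\operatorname{drift}T=\operatorname{drift}(G+G')$ there. Exchanging $U$ and $U'$, and arguing in the same way for $T'$, we obtain

$$\operatorname{drift}T=-b\,1\{\underline U<V<\overline U\}\ \text{ on }\{V\le\overline U\},\qquad\operatorname{drift}T'=b\,1\{\underline U<V<\overline U\}\ \text{ on }\{V\ge\underline U\}.$$

Since $T+T'=S$, it follows that $\ell=0$ on $\{\underline U\le V\le\overline U\}$, and that

$$\operatorname{drift}T(y)=\ell\,1\{F(y)>\overline U\}-b(y)\,1\{\underline U<F(y)<\overline U\}.\tag{13}$$

For almost every $t<\zeta$ with $S_t>0$, some $F_t(y)$ with $y\in\mathcal Y$ lies between the paths, so $\ell_t=0$. When both paths lie in $\{0,1\}$, $S$ equals one of the dominating martingales $U+U'$ and $2-U-U'$, so $\ell=0$ by (11). Hence $\ell=0$ almost everywhere outside

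$$\Gamma=\{t<\zeta,\ 0<U_t=U'_t<1\}.$$

*Step 3: $\ell$ vanishes on $\Gamma$.* Take $a=y_0<\dots<y_k=c$ in $\mathcal Y$, and put

$$R_j=T(y_j)-T(y_{j-1}),\qquad R=\max_jR_j.$$

Here $R_j$ is the length of $[\underline U,\overline U]\cap[F(y_{j-1}),F(y_j)]$. By (13),

$$\operatorname{drift}R_j\ge\ell\,1\{F(y_{j-1})\le\overline U<F(y_j)\}-2\beta\,1\{S>0\}.$$

By (11), $dR^{\rm p}\ge dR_j^{\rm p}$ on $\{R_-=R_{j,-}\}$. These predictable sets cover all $(t,\omega)$. Each of them contains $\{S_-=0\}$, so on that set we may use the index of the cell containing $U_-$, when there is one. Therefore

$$dR^{\rm p}\ge w\,dt,\qquad w=\ell\,1\{S=0,\ F(a)\le U<F(c)\}-2\beta\,1\{S>0\}.$$

The integrable process $w$ does not depend on the subdivision of $[a,c]$.

Let $s\le q<t<\tau$, and in the survival case let also $t<a$. For $B\in\mathcal G_q$,

$$E\Big[1_B\int_q^tw_r\,dr\Big]\le E[1_B(R_t-R_q)]\le E\max_j\big(F_t(y_j)-F_t(y_{j-1})\big).$$

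By (C), $F_t$ is almost surely continuous on $[a,c]$. So the right side tends to zero as the subdivision is refined. Thus $\int w\,dr$ is a continuous supermartingale of finite variation on this time range, and hence $w\le0$ almost everywhere there.

In particular $\ell=0$ on $\{S=0,\ F(a)\le U<F(c)\}$ on this time range. As $a$ and $c$ vary, these sets cover $\Gamma$ up to a null set. In the survival case this uses that $F_t(a)\downarrow0$ as $a\downarrow t$ on $\{Y>t\}$. Hence $\ell=0$ and $S\equiv0$. ∎

### 5.4. Proof of Theorem 2

*Convergence.* The events $\{X^\pi_s\le x\}$ and $\{X^{\pi'}_s\le x\}$ each say that $Y$ lies in an $\mathcal F_\tau$-measurable lower half-line. Their symmetric difference therefore has probability $E|U^\pi_\tau-U^{\pi'}_\tau|$. By Lemma 3 and Proposition 4, this tends to zero with the meshes, for almost every $x$. All $X^\pi_s$ have the same law, so they form a Cauchy family in probability. Call the limit $X_s$, and put $X_\tau=Y$. Mimicking passes to the limit.

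*Rank preservation.* Fix $s<t$. Choose $\pi_n\ni s,t$ along which convergence at $s$ and $t$ is almost sure. Write $X^{\pi_n}_s=\xi_n(X^{\pi_n}_t)$ and put $\xi=\limsup\xi_n$. Monotonicity gives $\xi(X_t-)\le X_s\le\xi(X_t+)$.

If $t<\zeta\wedge\tau$, the conditional law of $X_t$ is continuous, so $X_t$ almost surely avoids the jumps of $\xi$. Otherwise $X^{\pi_n}_t=Y=X_t$ for all $n$. In both cases $X_s=\xi(X_t)$.

*The differential equation.* Given $\mathcal F_{t_i}$, the pair $(X^\pi_{t_i},X^\pi_{t_{i+1}})$ is a quantile coupling. Hence $E|X^\pi_{t_{i+1}}-X^\pi_{t_i}|=E\int|a_i(y)|\,dy$, and Fatou's lemma gives

$$E|X_t-X_s|\le E\int_s^t\!\!\int|b_r(y)|\,dy\,dr.$$

So $X$ has a càdlàg version of integrable variation.

For any $x$, the martingale $U_t=P(X_s\le x\mid\mathcal F_t)$ is the $L^1$-limit of $U^\pi_t$. By (8), it is a rank path in $(\mathcal F_t)$. Put $\varphi(y)=\int_y^\infty g$. For any rank-preserving process that mimics, with $U$ defined in this way,

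$$E[1\{X_s\le x\}\,\varphi(X_t)\mid\mathcal F_t]=\Phi_t(U_t),\qquad E[1\{X_s\le x\}\,(\varphi'D_t)(X_t)\mid\mathcal F_t]=-\Psi_t(U_t).\tag{14}$$

The second identity holds for almost every $t$. Before $\zeta$, the half-line $\{\xi_{s,t}\le x\}$ agrees $\mu_t$-almost everywhere with $\{F_t<U_t\}$, and after $\zeta$ both sides vanish.

By rank preservation, $\mathcal F_t\vee\sigma(X_t)$ is a filtration up to null sets. By (7) and (14), for every $\varphi\in C_c^1$ the process

$$M^\varphi_t=\varphi(X_t)-\int_0^t(\varphi'D_r)(X_r)\,dr$$

is a martingale in this filtration. Apply this to $\varphi$ and $\varphi^2$, and take expectations in

$$d\varphi(X)^2=2\varphi(X_-)\,d\varphi(X)+(\Delta\varphi(X))^2.$$

The result is $E\sum(\Delta\varphi(X))^2=0$. So $M^\varphi$ is a continuous martingale of finite variation, and is therefore constant. Taking $\varphi(y)=y$ on large intervals gives (1).

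*Uniqueness.* Let $X'$ be any rank-preserving solution that mimics. By the chain rule and (14), $U'_t=P(X'_s\le x\mid\mathcal F_t)$ is a rank path with $U'_s=F_s(x)$. Proposition 4 gives $U'_\tau=U_\tau$. As in the convergence step, $\{X'_s\le x\}=\{X_s\le x\}$ almost surely, for all $s$ and $x$. Hence $X'=X$. ∎

## 6. Proof of Theorem 3

Put $\tau=1$, $p=2\gamma\in(1,2)$ and $\alpha=1-1/p\in(0,\frac12)$. Let $(\mathcal F_t)$ be generated by a Brownian motion $W$. We build a model in which an adapted rank path would give a strong solution of $dV=V^\alpha dW+dt$. The critical value $\gamma=1$ corresponds to the Yamada–Watanabe exponent $\alpha=\frac12$.

### 6.1. The model

For $0<y\le1$ let

$$dz^y_t=dW_t+\Big(\frac1{z^y_t}-\frac1y\Big)dt,\qquad z^y_0=y.$$

Under an equivalent measure this is the three-dimensional Bessel equation, so it has a unique positive strong solution. For $y<y'$, the difference $\Delta=z^{y'}-z^y$ satisfies

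$$\dot\Delta=-\frac{\Delta}{z^yz^{y'}}+\frac{y'-y}{yy'},\qquad\Delta_0=y'-y.$$

Hence $\exp(-\int_0^1(z^y_r)^{-2}dr)\le\Delta_t/(y'-y)\le1+y^{-2}$. We may therefore take $y\mapsto z^y_t$ increasing and locally bi-Lipschitz on $(0,1]$.

By Itô's formula, $\cosh(z^y/y)$ has drift at most $y^{-2}(C-\frac14\cosh(z^y/y))$. It follows that

$$\sup_tE(z^y_t)^2\le Cy^2,\qquad P\Big(\sup_{t\le1}z^y_t>\varepsilon\Big)\le\frac{Cy^{-2}}{\cosh(\varepsilon/y)}.\tag{15}$$

In particular $z^y\to0$ uniformly as $y\downarrow0$, almost surely.

Put $v^y=(z^y/p)^p$. For constants $c_1,c_2>0$,

$$dv^y=(v^y)^\alpha dW+\big(c_1(z^y)^{p-2}-c_2(z^y)^{p-1}/y\big)\,dt.$$

By (15), the negative drift term has expected time integral at most $Cy^{p-2}$. Taking expectations in the equation gives the same bound for the positive term. This bound is integrable in $y$.

Let $\sigma=\inf\{t:v^1_t=1\}\wedge1$, which is positive. For $t\le\sigma$ define

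$$F_t(-1)=0,\qquad F_t(0)=\frac{2-t}4,\qquad F_t(y)=\frac{2-t+v^y_t}4\ \ (0<y\le1),\qquad F_t(2)=1.$$

Interpolate linearly on $[-1,0]$ and $[1,2]$, and put $F_t=F_\sigma$ for $t>\sigma$. Each $F_t$ has a density $f_t$ that is positive almost everywhere on $(-1,2)$. Property (5) holds for every $y$, with $E\iint|b|\,dy\,dt<\infty$.

Let $Y^{(t)}$ be $F_t^{-1}$ evaluated at a uniform variable independent of $W$, and let $Y=Y^{(1)}$. Then (C) holds, and $D=b/f$ is a shift function.

To prove (3), put $h=t-s$, work on $\{s<\sigma\}$, and let $d(y)=E[v^y_{t\wedge\sigma}-v^y_s\mid\mathcal F_s]$. The process $(z^y)^2$ has drift at most $3$. Jensen's inequality and the equation for $v^y$ give

$$d(y)\le Ch^{p/2},\qquad-d(y)\le\min\Big\{v^y_s,\ \frac{Ch\,(z^y_s+\sqrt h)^{p-1}}{y}\Big\}.$$

Now use monotonicity in $y$ and (15). The expected supremum of the minimum over $y\le\sqrt h$ is at most $Ch^{p/2}$. Over $[w,2w]\cap(0,1]$ with $w\ge\sqrt h$, it is at most $Chw^{p-2}$. Summing over $w=2^k\sqrt h$ gives $Ch^{p/2}$, because $p<2$. The linear pieces are controlled by their endpoints. This proves (3).

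### 6.2. There is no adapted rank path

Suppose a rank-preserving solution $X$ mimics. By (14), which does not use (K), $U_t=P(X_0\le0\mid\mathcal F_t)$ is a rank path in $(\mathcal F_t)$ with $U_0=\frac12$. If instead $X_0^{\pi_n}$ converges in probability, (8) yields such a rank path too. We show that none exists.

*Step 1: the equation.* Write $dU=H\,dW$. For $t<\sigma$ and $|y|<1$, the martingale part of $F(y)$ is $n_t(F_t(y))\,dW$, where $n_t(u)=\frac14((4u-2+t)^+)^\alpha$.

Let $\psi_\varepsilon$ vanish on $(-\infty,0]$, with $\psi_\varepsilon''$ a continuous probability density supported in $[0,\varepsilon]$. Apply Itô's formula to $\psi_\varepsilon(U-F(y))$. By (7), $(U-F(y))^+$ has drift $b(y)1\{U>F(y)\}$. Dominated convergence therefore shows that the second-order term vanishes in the limit:

$$E\int_0^\sigma\!\!\int_{-1}^1\psi_\varepsilon''(U_t-F_t(y))\,\big(H_t-n_t(F_t(y))\big)^2\,dy\,dt\longrightarrow0.$$

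Since $F_t$ is locally Lipschitz away from $0$, Fatou's lemma gives $H_t=n_t(U_t)$ almost everywhere on $\{t<\sigma,\ 0<U_t<F_t(1),\ U_t\ne F_t(0)\}$.

Put $V=4U-2+t$. The occupation formula gives $H=0$ almost everywhere on $\{V=0\}$. Let $\rho>0$ be the minimum of $\sigma$ and the time at which $U$ leaves $(0,F(1))$. On $[0,\rho]$,

$$dV=(V^+)^\alpha dW+dt,\qquad V_0=0.$$

The process $V$ increases whenever it is negative, so $0\le V\le1$ on $[0,\rho]$. Stop $V$ at $\rho$.

*Step 2: $V$ spends positive time at zero.* Put $j(v)=\int_0^v\exp(-2u^{1-2\alpha}/(1-2\alpha))\,du$. Its derivative is absolutely continuous, and $\frac12v^{2\alpha}j''+j'=0$ for $v>0$. Hence $j(V_t)-\int_0^{t\wedge\rho}1\{V=0\}\,dr$ is a martingale. If the integral vanished almost surely, then $j(V)$ would be a nonnegative martingale started at zero. Then $V\equiv0$, and the integral would equal $t\wedge\rho$, a contradiction. Thus

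$$c_0:=E\int_0^\rho1\{V=0\}\,dt>0.$$

*Step 3: perturbing the noise.* We follow the method that Tsirelson [16] introduced and Warren [17] applied to sticky Brownian motion. See also [3, 7] for the case $\alpha=0$.

Let $W'=\theta W+\sqrt{1-\theta^2}\,W''$, where $W''$ is an independent Brownian motion and $0<\theta<1$. The pair $(V,\rho)$ is a functional of $W$. Let $(V',\rho')$ be the same functional of $W'$, and put $\chi=\rho\wedge\rho'$. As $\theta\uparrow1$, every measurable functional of $W'$ converges in probability to the same functional of $W$. Hence

$$E|V_\chi-V'_\chi|\to0,\qquad E\int_0^\chi1\{V=V'=0\}\,dt\to c_0.\tag{16}$$

Fix $\theta$, and stop all processes at $\chi$. Put $\Sigma=V+V'$ and

$$J=\int_0^\chi1\{\Sigma>0\}\,\frac{V'^2V^{2\alpha}+V^2V'^{2\alpha}}{\Sigma^3}\,dt.$$

The function $uv/(u+v)$ has Hessian $-2(u+v)^{-3}(v,-u)^{\otimes2}$, and its two partial derivatives sum to at most $1$. Apply Itô's formula to it at $(V+\varepsilon,V'+\varepsilon)$, and let $\varepsilon\to0$. Fatou's lemma gives $(1-\theta)EJ\le1$.

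Let $G=V^2V'^2/\Sigma^3$, with $G=0$ when $\Sigma=0$. As a function on the quadrant, $G$ is homogeneous of degree one and smooth off the origin. Adding a large multiple of the Euclidean norm makes it convex, so $G$ is a continuous semimartingale. We have $|\partial_VG|\le2VV'^2/\Sigma^3$, and symmetrically for $V'$. Therefore

$$\int_0^\chi1\{G>0\}\,\frac{d\langle G\rangle}G\le8J<\infty.$$

By the occupation formula and right-continuity of local time, the local time of $G$ at zero vanishes (Le Gall's argument [9]). Tanaka's formula then gives $1\{G=0\}\,dG=0$.

By homogeneity, $\Sigma\le C_*(|V-V'|+G)$ for an absolute constant $C_*$. Both sides vanish on $\{\Sigma=0\}$, and $\Sigma$ has drift $2$. The contact rule (11) gives

$$2\cdot1\{\Sigma=0\}\,dt\le C_*\,d|V-V'|^{\rm p}\qquad\text{on }[0,\chi].$$

Since $V-V'$ is a martingale started at zero,

$$2E\int_0^\chi1\{V=V'=0\}\,dt\le C_*\,E|V_\chi-V'_\chi|$$

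for every $\theta<1$. This contradicts (16). ∎

## 7. Proof of Theorem 4

Suppose $\tilde X$ mimics, and let $\varphi$ be bounded and continuous. The optional projections of $\varphi(\tilde X_t)$ and $\varphi(Y^{(t)})$ onto $(\mathcal F_t)$ are càdlàg and agree at each time, so they are indistinguishable. For bounded predictable $H$ it follows that

$$E\int H_t\,\varphi(\tilde X_t)\,(dN_t-\lambda_tdt)=E\int H_t\,\varphi(Y^{(t)})\,(dN_t-\lambda_tdt).$$

On the right we may replace $Y^{(t)}$ by $Y^{(t-)}$. The expectation is then zero, by no unmeasured confounding. A monotone class argument gives (4).

Conversely, assume (4). Fix $t$ and an integer $k\ge1$. For $r\ge t$ put

$$L^k_r=\exp\Big(\int_t^r(1-kA_u)\lambda_u\,du\Big)\prod_{t<u\le r,\ \Delta N_u=1}kA_{u-}.$$

Then $dL^k=L^k_-(kA_--1)(dN-\lambda\,dr)$. Any start of treatment sends $L^k$ to zero. A nonzero product thus contains at most one factor $k$, so $L^k$ is bounded.

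Let $B\in\mathcal F_t$ and $\varphi\in C_b^1$. Integrate $L^k\varphi(\tilde X)$ by parts, and apply (4) with

$$h_r(y)=1_B1\{r>t\}\,L^k_{r-}(kA_{r-}-1)\,\varphi(y).$$

This gives

$$E[L^k_\tau\varphi(Y)-\varphi(\tilde X_t)\mid\mathcal F_t]=E\Big[\int_t^\tau L^k_r\,(\nabla\varphi\cdot\tilde D_r)(\tilde X_r)\,dr\,\Big|\,\mathcal F_t\Big].$$

The integrand vanishes unless $A_r=1$ and $L^k_r\ne0$. In that case $A=1$ throughout $[t,r]$, so $L^k_r=\exp(-(k-1)\int_t^r\lambda_u\,du)\le1$. By positivity this tends to zero as $k\to\infty$. Dominated convergence yields

$$E[\varphi(\tilde X_t)\mid\mathcal F_t]=\lim_{k\to\infty}E[L^k_\tau\varphi(Y)\mid\mathcal F_t]\quad\text{in }L^1.\tag{17}$$

The right side depends only on the law of the observed data.

By Theorem 1(a), the true shift function $D$ has a mimicking solution. By the first part of the proof, that solution satisfies (4), and hence (17). So the right side of (17) equals $\int\varphi\,d\mu_t$, and $\tilde X$ mimics. By Theorem 1(a) again, $\tilde D$ is a shift function. For $d=1$, Lemma 1(a) gives $\|\tilde D-D\|=0$. ∎

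Taking $\tilde D=0$ shows that, for $d=1$, the constant process $\tilde X\equiv Y$ satisfies (4) if and only if $\|D\|=0$. Thus the moment conditions behind the tests of [10, 14] hold exactly when the shift function vanishes.
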